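\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbf{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}

\title{Spectral Density Estimation for Non-normal Matrices\\ through Regularized Log-determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The eigenvalue distribution of a large matrix describes the stability of linearized dynamics, the relaxation of non-reversible Markov chains and the states of open quantum systems. It can be estimated from a few matrix-vector products when the matrix is Hermitian or, by a recent result, normal. We give a randomized algorithm for non-normal matrices, which estimates regularized log-determinants on a randomly shifted grid and takes their discrete Laplacian. If the condition numbers of the eigenvalues average at most $\kappa$, it reaches Wasserstein error $\varepsilon$ in $O(\kappa\varepsilon^{-1}\log^2(2/\varepsilon))$ passes over the matrix. In large dimension each pass multiplies $O(\varepsilon^{-2})$ vectors, so the running time is linear for fixed $\kappa$ and $\varepsilon$. We also prove that $\Omega(\kappa/\varepsilon)$ passes are necessary once $\varepsilon$ is below a constant multiple of $1/\log\kappa$. This determines the pass complexity in both parameters up to the factor $\log^2(2/\varepsilon)$.
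\end{abstract}

\section{Introduction}

Many questions about a large linear system concern the bulk of its spectrum, for example how many modes are unstable or which frequencies are weakly damped. For a matrix $A\in\C^{n\times n}$ with eigenvalues $\lambda_1,\dots,\lambda_n$, they are answered by the \emph{spectral density}
\[
\mu_A=\frac1n\sum_{j=1}^n\delta_{\lambda_j}.
\]
Spectral density estimation asks for a probability measure within Wasserstein distance $\varepsilon$ of $\mu_A$, under the normalization $\|A\|\le1$.

Computing all eigenvalues takes $O(n^3)$ operations in practice and about the time of a dense matrix multiplication in theory \cite{banks}. For Hermitian matrices of large dimension, $O(1/\varepsilon)$ matrix-vector products suffice instead \cite{ctu,bkm}. Musco, Musco, Shah, Urschel and West \cite{normal} recently extended this bound to normal matrices and proved it optimal. Their method uses the fact that the Hermitian and skew-Hermitian parts of a normal matrix commute, which fails for most Jacobians and directed networks. We know of no earlier dimension-free bound on the Wasserstein error for non-normal matrices with complex spectrum. We show that such a bound exists and identify the quantity that governs it.

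\medskip\noindent{\bf Contribution.}
The governing quantity is the \emph{mean} $\bar\kappa(A)$ of the eigenvalue condition numbers. It equals one for normal matrices and never exceeds the condition number of an eigenvector matrix. For $\bar\kappa(A)\le\kappa$ we prove the following.
\begin{itemize}
\item Error $\varepsilon$ is attained in $O(\kappa\varepsilon^{-1}\log^2(2/\varepsilon))$ passes, where a pass applies $A$ and $A^*$ to a block of vectors (Theorem~\ref{thm:upper}). For large $n$ the blocks have $O(\varepsilon^{-2})$ columns. An $\varepsilon^2$ fraction of the eigenvalues may be defective or arbitrarily ill conditioned (Corollary~\ref{cor:out}).
\item If $\varepsilon$ is below a constant multiple of $1/\log\kappa$, every randomized adaptive algorithm needs $\Omega(\kappa/\varepsilon)$ passes, even with blocks of $o(n^{1/3})$ columns (Theorem~\ref{thm:lower}). Without a conditioning assumption, no bounded number of such passes achieves error $1/100$.
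\end{itemize}
The main step in the upper bound concerns the bias caused by regularizing the log-determinant. The discrete Laplacian amplifies pointwise errors by $1/\varepsilon$. We avoid this loss by bounding the \emph{increments} of the bias in terms of the trace norm of increments of the resolvent.

\medskip\noindent{\bf Related work.}
Recovering eigenvalues from the singular values of $A-zI$ is Girko's Hermitization \cite{girko}, and its regularized form is standard \cite{fz}. Hermitization has been combined with Chebyshev expansions in computational physics \cite{hf,csl}, to our knowledge without Wasserstein error bounds. At each grid point we use the method of Han, Malioutov and Shin \cite{hms}, which estimates a log-determinant by applying Hutchinson's estimator \cite{hutch} to a Chebyshev expansion. Our lower bound follows the strategy of Chewi et al.\ \cite{chewi}, also used in \cite{normal}: reduce adaptive queries to block Krylov data, then match moments. We prove a version of the reduction that counts passes, and combine it with a non-normal construction that magnifies small eigenvalues.

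\medskip\noindent{\bf Organization.}
Section~\ref{sec:back} fixes the model and collects standard tools. Section~\ref{sec:main} states the algorithm and the results. Sections~\ref{sec:pf1} and~\ref{sec:pf2} prove the upper and lower bounds, and the appendices prove the corollaries.

\section{Background}\label{sec:back}

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_1$ for the trace norm, $\sigma_j(\cdot)$ for the singular values in decreasing order and $d^2z$ for area measure. Logarithms are natural and arithmetic is exact.

\subsection{Passes, Condition Numbers and Wasserstein Distance}

In a \emph{pass} of \emph{width} $B$, an algorithm chooses $Y\in\C^{n\times B}$, depending on all earlier answers, and receives $AY$ and $A^*Y$. One pass of width $n$ reveals $A$, so the case of interest is $B\ll n$.

Let $A=\sum_\lambda\lambda P_\lambda$ be diagonalizable, where $P_\lambda$ are the spectral projectors of the distinct eigenvalues. Define
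\[
\bar\kappa(A)=\frac1n\sum_\lambda\|P_\lambda\|_1\ \ge\ 1 .
\]
For a simple eigenvalue, $\|P_\lambda\|_1=\|P_\lambda\|$ is Wilkinson's condition number \cite{wilk}. If $V$ is any eigenvector matrix, then $\|P_\lambda\|_1\le\|V\|\|V^{-1}\|\operatorname{rank}P_\lambda$, so $\bar\kappa(A)\le\|V\|\|V^{-1}\|$.

The Wasserstein distance $W_1(\mu,\mu')$ is the supremum of $\int\varphi\,d(\mu-\mu')$ over $1$-Lipschitz functions $\varphi:\C\to\mathbb R$. For a signed measure $\nu$ we use the seminorm
\[
\|\nu\|_W=\sup\Big\{\int\varphi\,d\nu:\ \varphi\text{ is $1$-Lipschitz and }\varphi(z)=0\text{ for }|z|\ge2\Big\}.
\]
For probability measures on the closed unit disc, $W_1(\mu,\mu')=\|\mu-\mu'\|_W$. Indeed, a $1$-Lipschitz function on the disc with $\varphi(0)=0$ satisfies $|\varphi(z)|\le2-|z|$, so it has a $1$-Lipschitz extension that vanishes for $|z|\ge2$.

\subsection{Regularized Log-determinants}\label{sec:logdet}

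Let $\|A\|\le1$, $|z|\le3$ and $0<\eta\le1$. Set
\[
f(z)=\frac1n\log|\det(A-zI)|,\qquad
f_\eta(z)=\frac1{2n}\log\det\big((A-zI)^*(A-zI)+\eta^2I\big).
\]
The Hermitian matrix $X_z=I-\frac18(A-zI)^*(A-zI)$ has spectrum in $[-1,1]$. Let $q\in(0,1)$ solve $(1-q)^2=q\eta^2/4$. Then $q\ge1/2$, hence $1-q\ge\eta/3$, and
\[
8(1-x)+\eta^2=\frac4q\,(1-2qx+q^2).
\]
The Chebyshev polynomials $T_k(\cos\theta)=\cos k\theta$ satisfy $\log(1-2qx+q^2)=-2\sum_{k\ge1}q^kT_k(x)/k$ on $[-1,1]$. Therefore
\begin{equation}\label{eq:cheb}
f_\eta(z)=\frac12\log\frac4q-\frac1n\sum_{k\ge1}\frac{q^k}{k}\tr T_k(X_z).
\end{equation}
We estimate the traces as in \cite{hutch,hms}. If $H$ is Hermitian and $b$ is uniform on $\{\pm1\}^n$, then
\begin{equation}\label{eq:hutch}
\E[b^\top Hb]=\tr H,\qquad
\mathbf{Var}[b^\top Hb]=2\sum_{j\ne k}(\operatorname{Re}H_{jk})^2\le2n\|H\|^2 .
\end{equation}

\section{Spectral Density Approximation Scheme}\label{sec:main}

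We first treat diagonalizable matrices and show that the number of passes is nearly optimal. We then allow exceptional eigenvalues and give an application.

\subsection{Algorithm for Diagonalizable Matrices}

Fix a mesh size $h\le1/3$ and draw $w$ uniformly from the square $[0,h)+i[0,h)$. Let $\Gamma$ be the set of points of the lattice $w+h\mathbb Z[i]$ with $|z|\le3$, so that $|\Gamma|=O(h^{-2})$. To a function $g:\Gamma\to\mathbb R$ we associate the signed measure
\[
\D g=\frac1{2\pi}\sum_{z\in\Gamma,\ |z|<2}\big(g(z+h)+g(z-h)+g(z+ih)+g(z-ih)-4g(z)\big)\,\delta_z .
\]
Since $\mu_A=\Delta f/2\pi$ as a distribution, the algorithm applies $\D$ to an estimate of $f$. The constant term in \eqref{eq:cheb} is omitted because $\D$ annihilates it.

\begin{algorithm}[h]
\caption{Spectral density approximation for non-normal matrices}\label{alg}
\begin{algorithmic}
\STATE {\bfseries Input:} $A\in\C^{n\times n}$ with $\|A\|\le1$, mesh size $h$, regularization $\eta$, degree $d$, number of probes $m$
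\STATE Draw the grid $\Gamma$ and, independently, uniform vectors $b_1,\dots,b_m\in\{\pm1\}^n$
\FORALL{$z\in\Gamma$ and $1\le j\le m$ simultaneously}
\STATE $v_0\leftarrow b_j$, $v_1\leftarrow X_zb_j$, and $v_{k+1}\leftarrow2X_zv_k-v_{k-1}$ for $1\le k<d$
\STATE $F_j(z)\leftarrow-\frac1n\sum_{k=1}^d\frac{q^k}{k}\,b_j^\top v_k$
\ENDFOR
\STATE $F\leftarrow(F_1+\dots+F_m)/m$
\STATE {\bfseries Output:} a probability measure $\widehat\mu$ on $\{z\in\Gamma:|z|\le1\}$ that minimizes $\|\widehat\mu-\D F\|_W$
\end{algorithmic}
\end{algorithm}

For a measure on $\{z\in\Gamma:|z|<2\}$, the seminorm $\|\cdot\|_W$ is the value of a linear program with constraints $|\varphi(z)-\varphi(z')|\le|z-z'|$ and $|\varphi(z)|\le2-|z|$. By duality, the output step is a linear program of size $\mathrm{poly}(1/h)$.

\begin{theorem}\label{thm:upper}
There is an absolute constant $c\in(0,1/3]$ with the following property. Let $\varepsilon\in(0,1)$, and run Algorithm~\ref{alg} with
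\begin{itemize}
\item a diagonalizable matrix $A\in\C^{n\times n}$ such that $\|A\|\le1$ and $\bar\kappa(A)\le\kappa$,
\item $h=c\varepsilon$ and $\eta=h/(\kappa\log(1/h))$,
\item $d=\lceil6\eta^{-1}\log(1/h)\rceil$ and $m=\lceil h^{-4}\log^2(3/\eta)/n\rceil$.
\end{itemize}
Then $\E\,W_1(\widehat\mu,\mu_A)\le\varepsilon$. The algorithm makes $2d=O(\kappa\varepsilon^{-1}\log^2(2/\varepsilon))$ passes of width $O(m\varepsilon^{-2})$.
\end{theorem}

The proof is in Section~\ref{sec:pf1}. The width is bounded independently of $n$, and $m=1$ as soon as $n\ge h^{-4}\log^2(3/\eta)$. In that case the running time for an explicitly stored matrix is
\[
O\big((\operatorname{nnz}(A)+n)\,\kappa\,\varepsilon^{-3}\log^2(2/\varepsilon)\big)+\mathrm{poly}(1/\varepsilon).
\]
To obtain error $\varepsilon$ with probability $1-\zeta$, run $O(\log(2/\zeta))$ copies side by side at accuracy $\varepsilon/30$. Return an output that lies within $2\varepsilon/3$ of more than half of the outputs. The number of passes does not depend on $\zeta$.

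\subsection{Optimality of the Number of Passes}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c'>0$ with the following property. Fix $\kappa$, $\varepsilon$ and $r$. Suppose that a randomized algorithm makes $r$ passes of width $o(n^{1/3})$. Suppose also that for every $n$ and every diagonalizable $A\in\C^{n\times n}$ with $\|A\|\le1$ and $\bar\kappa(A)\le\kappa$, its output satisfies $W_1(\widehat\mu,\mu_A)\le\varepsilon$ with probability at least $2/3$. Then
\begin{itemize}
\item[(a)] $r\ge\kappa/(120\varepsilon)$ if $\kappa\ge2$ and $\varepsilon\le c'/\log\kappa$;
\item[(b)] $r\ge\kappa^{1-50\varepsilon}/4$ if $\kappa\ge8$ and $\varepsilon\le1/50$.
\end{itemize}
\end{theorem}

The proof is in Section~\ref{sec:pf2}. Taking width one gives the same lower bounds on the number of matrix-vector products. The matrices used for (a) have eigenvector matrices of condition number $O(\kappa\log\kappa)$. Hence Theorem~\ref{thm:upper} is also optimal up to logarithmic factors when $\kappa$ bounds that more familiar quantity.

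\subsection{Extension to Matrices with Exceptional Eigenvalues}

A few bad eigenvalues can make $\bar\kappa(A)$ very large or undefined. The algorithm tolerates them and does not need to identify them.

\begin{corollary}\label{cor:out}
Let $\|A\|\le1$. Suppose that the restriction $A'$ of $A$ to some invariant subspace of dimension at least $(1-\varepsilon^2)n$ is diagonalizable with $\bar\kappa(A')\le\kappa$. Then Algorithm~\ref{alg}, with the parameters of Theorem~\ref{thm:upper}, satisfies $\E\,W_1(\widehat\mu,\mu_A)=O(\varepsilon)$.
\end{corollary}

Restricting a spectral projector does not increase its norm. The hypothesis therefore holds if $A$ has at least $(1-\varepsilon^2)n$ simple eigenvalues whose condition numbers average at most $\kappa$.

\subsection{Application to Counting Unstable Modes}

For a nonempty closed set $\Omega\subset\C$, let $N_\gamma(\Omega)$ be the number of eigenvalues of $A$ within distance $\gamma$ of $\Omega$. When $\Omega$ is the closed right half-plane, $N_0(\Omega)$ counts the modes of $\dot x=Ax$ that do not decay.

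\begin{corollary}\label{cor:count}
Let $A$ be as in Theorem~\ref{thm:upper}, and let $\varepsilon,\gamma\in(0,1)$. One run of Algorithm~\ref{alg} at accuracy $\varepsilon\gamma/10$ yields estimates $\widehat N(\Omega)$ such that, with probability at least $9/10$,
\[
N_0(\Omega)-\varepsilon n\le\widehat N(\Omega)\le N_\gamma(\Omega)+\varepsilon n
\qquad\text{for all $\Omega$ simultaneously.}
\]
\end{corollary}

Both corollaries are proved in the appendices.

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:pf1}

We bound the errors due to the grid, the regularization and the trace estimator in turn. All implied constants in this section are absolute. Almost surely no lattice point is an eigenvalue, so $f$ is finite on $\Gamma$. The random shift is used through the identity
\begin{equation}\label{eq:avg}
\E\sum_{z\in w+h\mathbb Z[i]}g(z)=\frac1{h^2}\int_\C g(z)\,d^2z\qquad(g\ge0).
\end{equation}

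\subsection{Error of the Discrete Laplacian}

An \emph{edge} is an unordered pair of points of $\Gamma$ at distance $h$.

\begin{lemma}\label{lem:parts}
For every $g:\Gamma\to\mathbb R$,
\[
\|\D g\|_W\le\frac h{2\pi}\sum_{\text{edges }\{z,z'\}}|g(z)-g(z')|\le h\sum_{z\in\Gamma}|g(z)|.
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be $1$-Lipschitz and vanish for $|z|\ge2$. Every lattice point with $|z|<2$ has its four neighbours in $\Gamma$. Summation by parts gives
\[
\int\varphi\,d(\D g)=-\frac1{2\pi}\sum_{\text{edges }\{z,z'\}}(\varphi(z)-\varphi(z'))(g(z)-g(z')).
\]
On each edge $|\varphi(z)-\varphi(z')|\le h$, and each point lies on at most four edges.
\end{proof}

\begin{lemma}\label{lem:grid}
If $\|A\|\le1$, then $\E\|\D f-\mu_A\|_W=O(h)$.
\end{lemma}

\begin{proof}
Since $f(z)=\frac1n\sum_j\log|z-\lambda_j|$, it suffices to prove $\E\|\D g-\delta_\lambda\|_W=O(h)$ for $g(z)=\log|z-\lambda|$ with $|\lambda|\le1$. The product of $z'-\lambda$ over the four neighbours $z'$ of $z$ is $(z-\lambda)^4-h^4$. The mass of $\D g$ at a lattice point $z$ with $|z|<2$ is thus
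\[
a(z)=\frac1{2\pi}\log\left|1-\frac{h^4}{(z-\lambda)^4}\right|.
\]

The sum of $a(z)$ over the whole lattice converges absolutely, and we claim that it equals one. The sum of $2\pi a(z)$ over a large square telescopes to the sum of the increments of $g$ along the lattice edges that leave the square. As the square grows, this Riemann sum tends to the flux of $\nabla g$ through its boundary, which is $2\pi$.

Consequently, for every $\varphi$ allowed in the definition of $\|\cdot\|_W$,
\[
\Big|\int\varphi\,d(\D g)-\varphi(\lambda)\Big|
=\Big|\sum_z a(z)(\varphi(z)-\varphi(\lambda))\Big|
\le\sum_z|a(z)|\,|z-\lambda|,
\]
where both sums run over the whole lattice. The right side does not depend on $\varphi$. By \eqref{eq:avg}, its expectation is
\[
\frac h{2\pi}\int_\C|\xi|\,\big|\log|1-\xi^{-4}|\big|\,d^2\xi .
\]
The integrand has at most logarithmic singularities and is $O(|\xi|^{-3})$ at infinity, so the integral is finite.
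\end{proof}

\subsection{Error of the Regularization}

This is the only step that depends on conditioning. We use Mirsky's inequality \cite{mirsky}, which states that $\sum_j|\sigma_j(G)-\sigma_j(G')|\le\|G-G'\|_1$ for all $G,G'\in\C^{n\times n}$.

\begin{lemma}\label{lem:reg}
If $A$ is diagonalizable and $\|A\|\le1$, then
\[
\E\|\D(f_\eta-f)\|_W=O\big(\eta\,\bar\kappa(A)\log(1/h)\big).
\]
\end{lemma}

\begin{proof}
Let $G(z)=(A-zI)^{-1}=\sum_\lambda P_\lambda/(\lambda-z)$ and $u=f_\eta-f$. Then
\[
u(z)=\frac1n\sum_{j=1}^n\psi\big(\sigma_j(G(z))\big),\qquad\psi(s)=\frac12\log(1+\eta^2s^2).
\]
We have $|\psi'(s)|=\eta^2|s|/(1+\eta^2s^2)\le\eta/2$. On an edge $\{z,z'\}$, Mirsky's inequality gives
\begin{equation}\label{eq:incr}
|u(z)-u(z')|\le\frac\eta{2n}\|G(z)-G(z')\|_1
\le\frac{\eta h}{2n}\sum_\lambda\frac{\|P_\lambda\|_1}{|z-\lambda|\,|z'-\lambda|}.
\end{equation}
Every edge has the form $\{z,z+h\omega\}$ with $z\in\Gamma$ and $\omega\in\{1,i\}$. By \eqref{eq:avg} and the substitution $z-\lambda=h\omega\xi$,
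\[
\E\sum_{\text{edges }\{z,z'\}}\frac1{|z-\lambda|\,|z'-\lambda|}
\le\frac2{h^2}\int_{|\xi|\le4/h}\frac{d^2\xi}{|\xi|\,|\xi+1|}
=O\Big(\frac{\log(1/h)}{h^2}\Big).
\]
The lemma follows from this estimate, \eqref{eq:incr} and the first inequality of Lemma~\ref{lem:parts}.
\end{proof}

\subsection{Error of the Stochastic Chebyshev Expansion}

\begin{lemma}\label{lem:est}
If $\|A\|\le1$ and $d,m$ are as in Theorem~\ref{thm:upper}, then $\E\|\D(F-f_\eta)\|_W=O(h)$.
\end{lemma}

\begin{proof}
Condition on the grid, and let $p(x)=-\sum_{k=1}^dq^kT_k(x)/k$. The recurrence in the algorithm produces $v_k=T_k(X_z)b_j$, so $F_j(z)=b_j^\top p(X_z)b_j/n$. From $1-q\ge\eta/3$ and $d\eta/3\ge2\log(1/h)\ge1$ we get
\[
\sum_{k>d}\frac{q^k}k\le\frac{e^{-d\eta/3}}{d\eta/3}\le h^2,
\qquad
\max_{[-1,1]}|p|\le\log\frac1{1-q}\le\log\frac3\eta .
\]
By \eqref{eq:cheb} and \eqref{eq:hutch}, the mean of $F(z)$ is within $h^2$ of $f_\eta(z)-\frac12\log(4/q)$. Its variance is at most $2\log^2(3/\eta)/(nm)\le2h^4$. Hence
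\[
\E\big|F(z)-f_\eta(z)+\tfrac12\log(4/q)\big|\le3h^2 .
\]
Since $\D$ annihilates constants, Lemma~\ref{lem:parts} bounds the expected seminorm by $3h^3|\Gamma|=O(h)$.
\end{proof}

\subsection{Completing the Proof}\label{sec:finish}

Lemmas~\ref{lem:grid}, \ref{lem:reg} and~\ref{lem:est} and the choice of $\eta$ give
\[
\E\|\D F-\mu_A\|_W=O\big(h+\eta\kappa\log(1/h)\big)=O(h).
\]
Every point of the unit disc is within $2h$ of a point of $\Gamma$ in the disc. Rounding the eigenvalues to such points gives a feasible measure $\mu'$ for the output step with $\|\mu'-\mu_A\|_W\le2h$. Since $\widehat\mu$ is a minimizer,
\[
W_1(\widehat\mu,\mu_A)\le\|\mu'-\D F\|_W+\|\D F-\mu_A\|_W\le2h+2\|\D F-\mu_A\|_W .
\]
The expectation of the right side is $O(h)$, which is at most $\varepsilon$ if $c$ is small enough. Finally, one step of all $m|\Gamma|$ recurrences takes two passes of width $m|\Gamma|$. \qed

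\section{Proof of Theorem~\ref{thm:lower}}\label{sec:pf2}

We construct two random symmetric matrices that few passes cannot distinguish. We then turn them into non-normal matrices whose spectral densities are far apart.

\subsection{Passes and Matching Moments}

Let $Z$ denote a symmetric $K\times K$ matrix whose entries on and above the diagonal are independent centred Gaussians, with variance two on the diagonal and one off it.

\begin{theorem}[\cite{jl,bder}]\label{thm:wishart}
Let $Y$ be an $N\times K$ matrix of independent standard Gaussians. If $N/K^3\to\infty$, then the total variation distance between $Y^\top Y$ and $NI+\sqrt N Z$ tends to zero.
\end{theorem}

Let $\nu=\sum_ap_a\delta_{x_a}$ be a fixed probability measure with finitely many real atoms. Let $\Lambda$ be an $N\times N$ diagonal matrix whose diagonal consists of $N_a=Np_a+O(1)$ copies of each $x_a$. Set $H_\nu=Q^\top\Lambda Q$, where $Q$ is a Haar orthogonal matrix.

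\begin{lemma}\label{lem:hide}
Suppose that $\nu$ and $\nu'$ have the same moments up to order $4r$. Consider an algorithm that makes $r$ passes with $B=o(N^{1/3})$ real vectors each. The total variation distance between its outputs on $H_\nu$ and on $H_{\nu'}$ tends to zero as $N\to\infty$.
\end{lemma}

\begin{proof}
We first strengthen the oracle. It keeps a public orthonormal list $e_1,e_2,\dots$ whose span contains all earlier queries and answers. In each pass the algorithm appends $B$ orthonormal vectors of its choice. It is then told $He_k$ for every vector on the list at that moment, after which the list is extended to span the answers. This model can simulate the original one, because $B$ queries add at most $B$ dimensions to the span. The list has $O(r^2B)$ members, which is less than $N$ for large $N$.

We reveal $Q$ only as needed, as in \cite{lu}, and keep the hidden vectors $y_k=Qe_k$. Given the pairs $(e_k,y_k)$ revealed so far, $Q$ is a uniformly random isometry between the orthogonal complements of the two lists. The interaction can therefore be generated as follows.
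\begin{itemize}
\item When the algorithm appends a vector $e$, its partner $y$ is obtained by orthonormalizing a fresh standard Gaussian vector against the current $y_k$.
\item To answer $He_k$, write $\Lambda y_k=\sum_l\alpha_ly_l+\beta y$, where $\beta\ge0$ and $y$ is a unit vector orthogonal to the current $y_l$. Draw a uniform unit vector $e$ orthogonal to the current $e_l$, and return $\sum_l\alpha_le_l+\beta e$. If $\beta>0$, append the pair $(e,y)$.
\end{itemize}
What the algorithm sees is a function of the coefficients $\alpha_l,\beta$ and of independent randomness that does not involve $\Lambda$.

Let $g_1,\dots,g_K$, with $K=rB$, be the Gaussian vectors used. The hidden list is built from them by multiplication by $\Lambda$ and Gram--Schmidt steps, regardless of the algorithm's choices. By induction, the hidden vectors present after pass $t$ are linear combinations of the vectors $\Lambda^jg_l$ with $j\le t$. The coefficients of these combinations, and all the $\alpha_l$ and $\beta$, are determined by the Gram matrix of $\{\Lambda^jg_l:j\le r,\ l\le K\}$. It thus suffices to compare the laws of this Gram matrix.

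Its blocks are $S_k=\sum_ax_a^kW_a$ for $0\le k\le2r$, where the $W_a$ are independent $K\times K$ Wishart matrices with $N_a$ degrees of freedom. By Theorem~\ref{thm:wishart}, we may replace each $W_a$ by $N_aI+\sqrt{N_a}Z_a$ at a cost of $o(1)$ in total variation, where the $Z_a$ are independent copies of $Z$. We may then replace $N_a$ by $Np_a$, since the relative entropy between the two Gaussian laws is $O(K/N+K^2/N^2)$. After these replacements,
\[
S_k=N\Big(\sum_ap_ax_a^k\Big)I+\sqrt N\sum_a\sqrt{p_a}\,x_a^kZ_a .
\]
This family is jointly Gaussian. Its means and covariances depend only on the moments of $\nu$ up to order $4r$, so they are the same for $\nu'$.
\end{proof}

\begin{lemma}\label{lem:fejer}
For every integer $M\ge1$ there are finitely supported probability measures $\nu_s$ on $[-1,1]$, indexed by $0<s\le1/2$, with the following properties. Their moments up to order $M$ do not depend on $s$. The measure $\nu_s$ is supported on $|x|\ge\sin(s\pi/M)$ and has mass greater than $2/5$ at $\sin(s\pi/M)$.
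\end{lemma}

\begin{proof}
The Fej\'er kernel $\Phi(\theta)=\sin^2(M\theta/2)/(M\sin^2(\theta/2))$ is a nonnegative trigonometric polynomial of degree $M-1$ and mean one. Put $\theta_j=(j+s)\pi/M$ and
\[
\nu_s=\frac1{2M}\sum_{j=0}^{2M-1}\Phi(\theta_j)\,\delta_{\sin\theta_j}.
\]
For $0\le k\le M$, the trigonometric polynomial $\Phi(\theta)\sin^k\theta$ has degree less than $2M$. Its average over the $\theta_j$ therefore equals its mean over the circle, whatever $s$ is. Every $\theta_j$ is at distance at least $s\pi/M$ from $\pi\mathbb Z$, which gives the claim about the support. Finally,
\[
\frac{\Phi(\theta_0)}{2M}\ge\frac12\Big(\frac{\sin(s\pi/2)}{s\pi/2}\Big)^2\ge\frac4{\pi^2}>\frac25 .\qedhere
\]
\end{proof}

\subsection{Magnifying Small Eigenvalues}

For $g\ge1$ and an integer $L\ge2$, define
\[
K_L(g)=\frac1L\sum_{j=0}^{L-1}g^{L-1-2j}.
\]
Pairing the terms $j$ and $L-1-j$ shows that $K_L$ is increasing in $g$.

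\begin{lemma}\label{lem:magnify}
Let $M\ge1$ and $L\ge2$ be integers, let $0<x_0<x_1=\sin(\pi/(2M))$, and let $g>1$. Suppose that
\begin{equation}\label{eq:cond}
x_0g^L\le1,\qquad K_L(g)\le\kappa,\qquad\frac{x_0g^{L-1}}{5L}\log\frac{x_1}{x_0}>2\varepsilon .
\end{equation}
Then every algorithm as in Theorem~\ref{thm:lower} has $4r\ge M+1$.
\end{lemma}

\begin{proof}
Choose $a\in(0,1]$ with $|x_0+ia|=x_0g^L$. Let $C$ be the $L\times L$ cyclic shift that sends coordinate $j$ to coordinate $j+1$, and let $C_0$ be $C$ with its corner entry deleted. For a real symmetric $N\times N$ matrix $H$ whose eigenvalues satisfy $x_0\le|x|\le1$, define
\[
A(H)=\tfrac12\,(H\otimes C+ia\,I\otimes C_0).
\]
A pass of width $B$ over $A(H)$ can be simulated by one pass over $H$ with $2LB$ real vectors.

The matrix $A(H)$ is unitarily similar to a direct sum of blocks $J(x)=\frac12(xC+iaC_0)$, one for each eigenvalue $x$ of $H$. The block $J(x)$ is a weighted cycle with $L-1$ weights $(x+ia)/2$ and one weight $x/2$. In particular, $\|A(H)\|\le1$. Put
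\[
g_x=\Big(\frac{|x+ia|}{|x|}\Big)^{1/L}\in[1,g],\qquad
R_x=\operatorname{diag}(1,g_x,\dots,g_x^{L-1}).
\]
All weights of the cycle $R_x^{-1}J(x)R_x$ have modulus
\[
\rho(x)=\tfrac12|x|\,g_x^{L-1}=\tfrac12|x+ia|^{1-1/L}|x|^{1/L}.
\]
This matrix is therefore $\rho(x)$ times a unitary matrix. It has $L$ distinct eigenvalues of modulus $\rho(x)$, and every entry of each unit eigenvector $y$ has modulus $L^{-1/2}$. The spectral projectors of $J(x)$ are $R_xyy^*R_x^{-1}$, and their trace norm is $\|R_xy\|\,\|R_x^{-1}y\|=K_L(g_x)\le\kappa$. Trace norms add over orthogonal direct sums, so $\bar\kappa(A(H))\le\kappa$.

Choose $s\in(0,1/2)$ with $\sin(s\pi/M)=x_0$. Let $A_0=A(H_{\nu_s})$ and $A_1=A(H_{\nu_{1/2}})$, with the measures of Lemma~\ref{lem:fejer}. The spectral densities of $A_0$ and $A_1$ are not random. Since $\rho$ increases with $|x|$, all eigenvalues of $A_1$ have modulus at least $\rho(x_1)$. For large $N$, at least $2/5$ of the eigenvalues of $A_0$ have modulus $\rho(x_0)$. The test function $\max(\rho(x_1)-|z|,0)$ gives
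\[
W_1(\mu_{A_0},\mu_{A_1})\ge\frac25\big(\rho(x_1)-\rho(x_0)\big)
\ge\frac25\,\rho(x_0)\Big(\Big(\frac{x_1}{x_0}\Big)^{1/L}-1\Big)
\ge\frac{x_0g^{L-1}}{5L}\log\frac{x_1}{x_0}>2\varepsilon .
\]
Hence the event $W_1(\widehat\mu,\mu_{A_0})\le\varepsilon$ has probability at least $2/3$ on input $A_0$ and at most $1/3$ on input $A_1$. If $4r\le M$, this contradicts Lemma~\ref{lem:hide} as $N\to\infty$.
\end{proof}

\subsection{Completing the Proof}

It remains to choose parameters that satisfy \eqref{eq:cond}.

\medskip\noindent{\bf Part (a).}
Let $L$ be the largest integer with $2^{L-1}/L\le3\kappa/4$, and define $g$ by $g^{L-1}/L=3\kappa/4$. Since $\kappa\ge2$, we have $3\le L=O(\log\kappa)$. The maximality of $L$ gives $2\le g<2^{L/(L-1)}<3$. Summing a geometric series, $K_L(g)\le\frac43g^{L-1}/L=\kappa$.

Take $M=\lfloor\kappa/(30\varepsilon)\rfloor$ and $x_0=\sin(\pi/(4M))$. For small $c'$ we have $M\ge4$. Then $0.7/M\le x_0\le0.8/M$, and so $21\varepsilon/\kappa\le x_0\le30\varepsilon/\kappa$. It follows that $x_0g^L\le68L\varepsilon\le1$, again for small $c'$. Moreover, $\log(x_1/x_0)=\log(2\cos(\pi/(4M)))\ge2/3$, so
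\[
\frac{x_0g^{L-1}}{5L}\log\frac{x_1}{x_0}\ge\frac{x_0\kappa}{10}>2\varepsilon .
\]
Lemma~\ref{lem:magnify} gives $4r\ge M+1>\kappa/(30\varepsilon)$.

\medskip\noindent{\bf Part (b).}
Take $L=\lceil\log\kappa\rceil$, $g=\kappa^{1/L}$, $x_0=1/\kappa$ and $M=\lfloor\kappa^{1-50\varepsilon}\rfloor$. Then $x_0g^L=1$ and $K_L(g)\le g^{L-1}\le\kappa$. Also $x_1\ge1/M\ge\kappa^{50\varepsilon}x_0$. Since $g\le e$ and $L\le\frac32\log\kappa$,
\[
\frac{x_0g^{L-1}}{5L}\log\frac{x_1}{x_0}\ge\frac{50\varepsilon\log\kappa}{5eL}\ge\frac{20\varepsilon}{3e}>2\varepsilon .
\]
Lemma~\ref{lem:magnify} gives $4r\ge M+1>\kappa^{1-50\varepsilon}$. \qed

\section{Conclusion}

Normality is not needed to estimate a spectral density in linear time. For small $\varepsilon$, the number of passes required is the mean eigenvalue condition number divided by $\varepsilon$, up to a factor $\log^2(2/\varepsilon)$. We have not determined the optimal width: in the same regime, the total number of matrix-vector products lies between $\Omega(\kappa/\varepsilon)$ and $O(\kappa\varepsilon^{-3}\log^2(2/\varepsilon))$. For normal matrices the lower end is attained \cite{normal}. Whether it can be attained for non-normal matrices remains open.

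\appendix

\section{Proof of Corollary~\ref{cor:out}}

Lemmas~\ref{lem:grid} and~\ref{lem:est} do not require diagonalizability. By the argument of Section~\ref{sec:finish}, it suffices to show that $\E\|\D u\|_W=O(\varepsilon)$ for $u=f_\eta-f$. After a unitary change of basis,
\[
A=\begin{pmatrix}A'&Y\\0&A''\end{pmatrix},
\]
where $A''$ has order at most $\varepsilon^2n$. Define
\[
u'(z)=\frac1{2n}\log\det\big((A'-zI)^*(A'-zI)+\eta^2I\big)-\frac1n\log|\det(A'-zI)|.
\]
Lemma~\ref{lem:reg}, applied to $A'$, gives $\E\|\D u'\|_W=O(h)$.

The leading block of $(A-zI)^*(A-zI)+\eta^2I$ is $(A'-zI)^*(A'-zI)+\eta^2I$. Its Schur complement $\Sigma$ satisfies
\[
y^*\Sigma y=\min_x\Big(\|(A'-zI)x+Yy\|^2+\|(A''-zI)y\|^2+\eta^2\|x\|^2+\eta^2\|y\|^2\Big).
\]
Hence $(A''-zI)^*(A''-zI)\preceq\Sigma\preceq17I$ for $|z|\le3$. Taking determinants,
\[
0\le u(z)-u'(z)\le\frac1n\sum_{\lambda}\log\frac5{|z-\lambda|},
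\]
where $\lambda$ runs over the eigenvalues of $A''$ with multiplicity. The integral of the right side over $|z|\le3$ is $O(\varepsilon^2)$. By \eqref{eq:avg} and Lemma~\ref{lem:parts}, $\E\|\D(u-u')\|_W=O(\varepsilon^2/h)=O(\varepsilon)$. \qed

\section{Proof of Corollary~\ref{cor:count}}

By Theorem~\ref{thm:upper} and Markov's inequality, $W_1(\widehat\mu,\mu_A)\le\varepsilon\gamma$ with probability at least $9/10$. Set $\varphi_\Omega(z)=\max(0,1-\operatorname{dist}(z,\Omega)/\gamma)$ and $\widehat N(\Omega)=n\int\varphi_\Omega\,d\widehat\mu$. The function $\varphi_\Omega$ is $(1/\gamma)$-Lipschitz. On the event above, $\widehat N(\Omega)$ is therefore within $\varepsilon n$ of $n\int\varphi_\Omega\,d\mu_A$ for every $\Omega$. The latter quantity lies between $N_0(\Omega)$ and $N_\gamma(\Omega)$. \qed

\end{document}
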